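\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Vector bundles trivial on free rational curves]{On vector bundles over
Fano manifolds trivial on free rational curves}
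\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a complex Fano manifold of Picard number one. We show that a vector
bundle on $X$ can be trivial on every minimal rational curve without being
trivial. For infinitely many $n$, we give an example of dimension $n$ in which
the bundle is stable of rank three, and is trivial on every free rational curve
of anticanonical degree at most $n-\sqrt{n}$. We also prove that free rational
curves of degree bounded in terms of the dimension do detect triviality, on
every Fano manifold.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about Fano manifolds has been obtained from their rational
curves. The free ones move so as to cover the manifold, and the free curves of
least degree, known as minimal rational curves, take the place of the lines in a
projective space. One of the classical uses of lines is to recognize the trivial
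bundle: a vector bundle on $\PP^n$ which is trivial on all of them is trivial
\cite[Ch.~I, Theorem 3.2.1]{OSS}. Andreatta and Wi\'sniewski extended this to Fano
manifolds of Picard number one having a covering family of rational curves which
is unsplit, meaning that its members have no reducible or nonreduced
degenerations \cite[Proposition 1.2]{AW} (see \cite{MOS} for flag bundles).
Biswas and G\'omez proved it for the Hecke curves on a moduli space of stable
bundles over a curve \cite{BG}, although these curves do degenerate. For an arbitrary
rationally connected manifold, Biswas and dos Santos proved the criterion with
\emph{all} rational curves as test curves \cite{BS} (see also \cite{Pa}).

These results leave open whether the minimal rational curves detect triviality on
every Fano manifold of Picard number one, and even whether the free rational
curves do. We answer both questions. Degrees of curves on a Fano manifold $X$
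are taken with respect to $-K_X$, and $d(X)$ denotes the degree of the minimal
rational curves. The answer to the first question is negative (see Theorem
\ref{thm1}):

\begin{theorem}\label{thmA}
Let $c\geq 1$ be an integer, let $b\geq 3$ be an odd integer, and set
$n=b(b+2c)-3$. There are a Fano manifold $X$ of dimension $n$ and Picard number
one, a closed subset $Z\subset X$ of codimension at least $c$, and a stable vector
bundle $E$ of rank three on $X$, with the following properties.
\begin{enumerate}
\item We have $d(X)=2(b+c)$, and all rational curves of smaller degree lie in $Z$.
\item The bundle $E$ is trivial on every rational curve of degree less than
$b(b+c)$ which is free or is not contained in $Z$.
\end{enumerate}
\end{theorem}

Thus the criterion can fail even if the minimal rational curves degenerate only
inside a subset of arbitrarily large codimension. Since $b(b+c)>n-c\sqrt n$, while
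$d(X)$ is about $2\sqrt n$ for fixed $c$, it is not repaired by allowing free
curves of degree up to a fixed multiple of $d(X)$. The answer to the second
question is positive (see Theorem \ref{thm2}):

\begin{theorem}\label{thmB}
A vector bundle on a smooth complex projective rationally connected variety is
trivial if it is trivial on every free rational curve. Moreover, for each $n$
there is an integer $D(n)$ such that, on a Fano manifold of dimension $n$, the free
rational curves of degree at most $D(n)$ suffice.
\end{theorem}

The number $D(n)$ does not depend on the rank or the Chern classes of the bundle.
Theorem \ref{thmA} shows that $D(n)>n-\sqrt n$ for infinitely many $n$. We do not
obtain an explicit upper bound for it.

We also show that the minimal rational curves are enough when $b_2(X)=b_4(X)=1$
and $d(X)\geq 3$ (Proposition \ref{prop:b4}). The inequality cannot be dropped:
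on a Fano threefold of genus eight there is a nontrivial bundle which is trivial
on every smooth conic, free or not (Proposition \ref{prop:conics}).

The manifold in Theorem \ref{thmA} is a quotient of a Grassmannian by $\PGL_2$, and
$E$ is the adjoint bundle. For Theorem \ref{thmB} we use the combs of Koll\'ar,
Miyaoka and Mori, in the form given to them in \cite{GHS}. The curves on which a
bundle fails to be trivial are cut out by one determinant, and a suitable comb
leaves no room for this determinant to vanish in codimension one. The passage from
curves to the whole Fano manifold rests on a theorem of Simpson \cite{Si}.

\section{Free rational curves}

All varieties are defined over $\CC$. Let $X$ be a smooth projective variety. By a
rational curve on $X$ we mean a nonconstant morphism $f:\PP^1\too X$, and we set
$$
\deg f\,:=\,\deg f^*T_X\, .
$$
A vector bundle $E$ on $X$ is said to be trivial on $f$ if $f^*E$ is trivial.

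\begin{definition}
A rational curve $f$ is \emph{free} if $f^*T_X$ is globally generated. For a Fano
manifold $X$, let $d(X)$ be the least degree of a free rational curve. A
\emph{minimal rational curve} is a free rational curve of degree $d(X)$.
\end{definition}

We recall some standard facts. A free rational curve has degree at least two. Its
deformations cover a dense open subset of $X$, and a general deformation avoids any
given closed subset of codimension at least two. Every rational curve through a very
general point of $X$ is free. For all of these, see \cite[II.3]{Ko}. Fano manifolds
are rationally connected and simply connected, and those of a given dimension form
a bounded family (see \cite{KMM} and \cite[Chapters 4 and 5]{De}).

\begin{lemma}\label{lem:descent}
Let $\pi:\cC\too B$ be a flat proper family of connected nodal curves of arithmetic
genus zero. Let $F$ be a vector bundle on $\cC$ which is trivial on every irreducible
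component of every fiber. Then $F$ is trivial on every fiber, $\pi_*F$ is locally
free, and $\pi^*\pi_*F\cong F$.
\end{lemma}

\begin{proof}
Each fiber is a tree of projective lines, so a trivialization of $F$ on one
component extends to the others, one at a time. In particular $H^1$ of $F$ vanishes
on the fibers. Hence $\pi_*F$ is locally free and commutes with base change. The
evaluation map $\pi^*\pi_*F\too F$ is then an isomorphism on each fiber.
\end{proof}

\section{A quotient of a Grassmannian}\label{sec:quotient}

Fix an integer $c\geq 1$ and an odd integer $b\geq 3$. Set
$$
m\,=\,b+c\, ,\qquad V\,=\,\CC^2\, ,\qquad W\,=\,\CC^m\, .
$$
Let $G=\Gr(b,V\otimes W)$ be the Grassmannian of subspaces of dimension $b$. The
group $\SL(V)$ acts on $G$ and on its Pl\"ucker line bundle. For $j\geq 1$, define
the closed invariant subset
$$
\Sigma_j\,=\,\{S\in G\ \mid\ \dim\big(S\cap(\ell\otimes W)\big)\geq j
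\ \text{ for some line }\ell\subset V\}\, .
$$
For a fixed line $\ell$, and $j\leq b$, this is a Schubert condition of codimension
$j(m-b+j)$. As $\ell$ moves in a projective line,
\begin{equation}\label{eq:codim}
\codim \Sigma_j\,\geq\, j(c+j)-1\, .
\end{equation}

Take a one-parameter subgroup of $\SL(V)$ with weights $1$ and $-1$, and let $\ell$
be the line of weight $1$. The least weight occurring in the Pl\"ucker vector of
$S$ is
$$
2\dim\big(S\cap(\ell\otimes W)\big)-b\, ,
$$
which is odd. By the Hilbert--Mumford criterion, all semistable points are stable,
and the stable locus is
$$
G^s\,=\,G\setminus\Sigma_{(b+1)/2}\, .
$$
Its complement is contained in $\Sigma_2$, so it has codimension at least two.
Let
$$
q\,:\,G^s\,\too\, X\,:=\,G^s/\PGL(V)
$$
be the quotient. The variety $X$ is projective. It is a moduli space of Kronecker
modules \cite{Dr}, and the next lemma is well known. We include its short proof.

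\begin{lemma}\label{lem:fano}
The map $q$ is a principal $\PGL(V)$--bundle, and $X$ is a Fano manifold of Picard
number one and dimension $b(b+2c)-3$.
\end{lemma}

\begin{proof}
The stabilizer of a point $S\in G^s$ is finite. A nontrivial element of it would be
represented by a matrix with two distinct eigenvalues, say with eigenlines $\ell_1$
and $\ell_2$. Then $S$ would be the direct sum of its intersections with
$\ell_1\otimes W$ and $\ell_2\otimes W$, both of which have dimension less than
$b/2$. So the action is free. By Luna's slice theorem, $q$ is a principal bundle, and
$X$ is smooth of dimension $b(2m-b)-3$.

The regular functions on $G^s$ are constant, and $\PGL(V)$ has no nontrivial
characters. Therefore
$$
q^*\,:\,\Pic(X)\,\too\,\Pic(G^s)\,=\,\ZZ
$$
is injective. By the construction of the quotient, it sends ample line bundles to
positive integers. The relative tangent bundle of $q$ is trivial, so $q^*K_X=K_{G^s}$.
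Hence $-K_X$ is ample.
\end{proof}

Define
\begin{equation}\label{eq:EZ}
E\,:=\,G^s\times^{\PGL(V)}\mathfrak{sl}(V)\qquad\text{and}\qquad
Z\,:=\,q(\Sigma_1\cap G^s)\, .
\end{equation}
Then $E$ is a vector bundle of rank three on $X$, and the Killing form identifies it
with its dual. The subset $Z$ is closed, and $\codim Z\geq c$ by \eqref{eq:codim}.

\begin{lemma}\label{lem:stable}
The vector bundle $E$ is slope stable. In particular, it is not trivial.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle of nonnegative degree on $X$, so that $q^*L=\cO(j)$ with
$j\geq 0$. Sections on $G^s$ extend to $G$, and hence
$$
H^0(X,\,L^{-1}\otimes E)\,=\,\big(H^0(G,\,\cO(-j))\otimes\mathfrak{sl}(V)\big)^{\SL(V)}
\,=\,0\, .
$$
Thus all subsheaves of $E$ of rank one have negative degree. If $F\subset E$ is
saturated of rank two, then $(E/F)^\vee$ is a subsheaf of $E^\vee\cong E$ of rank one
with the same degree as $F$. So $\deg F<0=\deg E$ in this case too.
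\end{proof}

\section{Rational curves on the quotient}

We keep the notation of Section \ref{sec:quotient}. Let $f:\PP^1\too X$ be a rational
curve. The pullback of the principal bundle $q$ by $f$ is associated to a vector
bundle $A$ of rank two on $\PP^1$. After tensoring with a line bundle, we may write
$$
A\,=\,\cO\oplus\cO(-s)\, ,\qquad s\,\geq\, 0\, .
$$
Then
$$
f^*E\,=\,\End_0(A)\,=\,\cO(s)\oplus\cO\oplus\cO(-s)\, ,
$$
where $\End_0$ denotes the bundle of traceless endomorphisms. So $E$ is trivial on
$f$ if and only if $s=0$.

The equivariant map from the pulled back principal bundle to $G^s$ is the same thing
as a subbundle $S\subset A\otimes W$ of rank $b$ with stable fibers. Conversely, any
such subbundle defines a morphism to $X$. Let $Q=(A\otimes W)/S$. The differential
of $q$ gives an exact sequence
\begin{equation}\label{eq:tangent}
0\,\too\,\End_0(A)\,\too\,S^\vee\otimes Q\,\too\,f^*T_X\,\too\,0\, ,
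\end{equation}
in which the first map comes from the action of $\End_0(A)$ on $A\otimes W$. Since
$\deg Q=-ms-\deg S$, it follows that
\begin{equation}\label{eq:degree}
\deg f\,=\,-m\,(bs+2\deg S)\, .
\end{equation}
We shall bound $\deg S$ from above using the projection
$$
p\,:\,S\,\too\,\cO(-s)\otimes W\, .
$$

\begin{lemma}\label{lem:generic}
If $p$ is injective as a map of sheaves, then $\deg f\geq mbs$. This is the case
whenever $f(\PP^1)$ is not contained in $Z$.
\end{lemma}

\begin{proof}
A subsheaf of rank $b$ of $\cO(-s)\otimes W$ has degree at most $-bs$, so the
inequality follows from \eqref{eq:degree}. At a point $t\in\PP^1$, the kernel of
$p_t$ is $S_t\cap(\ell\otimes W)$, where $\ell\subset A_t$ is the fiber of the summand
$\cO$. If $f(t)\notin Z$, this intersection is zero.
\end{proof}

A free curve may be contained in $Z$, so it needs a separate estimate.

\begin{lemma}\label{lem:free}
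If $f$ is free and $s\geq 1$, then $\deg f\geq mb$.
\end{lemma}

\begin{proof}
Let $K=\ker p$. It is a subbundle of $S$, and by Lemma \ref{lem:generic} we may
assume that its rank $\kappa$ is positive. Let $I\subset\cO(-s)\otimes W$ be the
subbundle generated by $p(S)$, and let
$$
R\,=\,(\cO(-s)\otimes W)/I\, .
$$
The rank of $I$ is $b-\kappa$, so the rank of $R$ is $\rho:=c+\kappa\geq 2$. Since
$K\subset\cO\otimes W$ and $I\subset\cO(-s)\otimes W$, there are integers $x,y\geq 0$
such that
$$
\deg K\,=\,-x\, ,\qquad \deg I\,=\,-s(b-\kappa)-y\, ,\qquad \deg R\,=\,y-s\rho\, .
$$

The bundle $R$ is a quotient of $Q$, so there is a surjection
$S^\vee\otimes Q\too K^\vee\otimes R$. A local endomorphism of $A$ which preserves the
summand $\cO$ sends $K$ into $\cO\otimes W$, and the latter maps to zero in $R$.
Consequently, the composition
$$
\End_0(A)\,\too\,S^\vee\otimes Q\,\too\,K^\vee\otimes R
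$$
factors through the quotient $\cO(-s)$ of $\End_0(A)$. Its image $N$ is therefore
either zero or isomorphic to $\cO(-s)$. By \eqref{eq:tangent}, the sheaf
$(K^\vee\otimes R)/N$ is a quotient of $f^*T_X$. It is thus globally generated, and
so has nonnegative degree. This gives
$$
\rho x+\kappa(y-s\rho)\,=\,\deg(K^\vee\otimes R)\,\geq\,\deg N\,\geq\,-s\, .
$$
As $\rho\geq\kappa$, we deduce that $x+y\geq s\kappa-s/\rho$. Hence
$$
\deg S\,\leq\,\deg K+\deg I\,=\,-s(b-\kappa)-(x+y)\,\leq\,-bs+\frac{s}{\rho}
\,\leq\,-bs+\frac s2\, .
$$
If $s=1$, then $\deg S\leq -b$ because $\deg S$ is an integer, and
\eqref{eq:degree} gives $\deg f\geq mb$. If $s\geq 2$, then \eqref{eq:degree} gives
$\deg f\geq ms(b-1)\geq mb$.
\end{proof}

\begin{theorem}\label{thm1}
Let $X$ be the Fano manifold of Lemma \ref{lem:fano}, and let $E$ and $Z$ be as in
\eqref{eq:EZ}.
\begin{enumerate}
\item We have $d(X)=2m$, and all rational curves of smaller degree lie in $Z$.
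\item The stable bundle $E$ is trivial on every rational curve of degree less than
$mb$ which is free or is not contained in $Z$.
\item There is a free rational curve of degree $mb$ on which $E$ is not trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
The second statement follows from Lemmas \ref{lem:generic} and \ref{lem:free}.

Let $f$ be a rational curve which is free or is not contained in $Z$. If $s\geq 1$,
then $\deg f\geq mb>2m$. If $s=0$, then $\deg f$ is a positive multiple of $2m$ by
\eqref{eq:degree}. So $\deg f\geq 2m$ in both cases. On the other hand, $G$ is
homogeneous and $G\setminus G^s$ has codimension at least two, so a general line
in $G$ lies in $G^s$. It gives a rational curve $f$ on $X$ with $s=0$ and $\deg S=-1$.
This curve has degree $2m$, and it is free because $f^*T_X$ is a quotient of the
restriction of $T_G$. This proves the first statement.

For the last one, take $A=\cO\oplus\cO(-1)$ and $S=\cO(-1)^{\oplus b}$. The bundle
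$S^\vee\otimes A\otimes W$ is globally generated. In each of its fibers, the linear
maps which are not injective or have unstable image form a subset of codimension at
least two. So a general section embeds $S$ as a subbundle of $A\otimes W$ with stable
fibers. The corresponding curve $f$ has $s=1$ and degree $mb$. It is free because
$f^*T_X$ is a quotient of $S^\vee\otimes A\otimes W$.
\end{proof}

This proves Theorem \ref{thmA}. If $n=\dim X$, then $mb=n+3-bc$ and $b^2<n$, so
that $mb>n-c\sqrt n$.

\section{Conics on a threefold of genus eight}

In Theorem \ref{thm1} nothing is asserted about curves in $Z$ which are not free. When
$d(X)=2$, the criterion can fail even if such curves are tested too. The splitting of the
tautological bundle used below is known (see \cite[Appendix B]{KPS}).

\begin{proposition}\label{prop:conics}
Let $X=\Gr(2,6)\cap\PP^9$ be a smooth linear section of dimension three, and let $U$
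be the restriction of the tautological subbundle. Then $d(X)=2$, and the bundle
$\End_0(U)$ is not trivial, but it is trivial on every smooth conic in $X$.
\end{proposition}

\begin{proof}
By the Lefschetz theorem and adjunction, $\Pic(X)$ is generated by the hyperplane class
$H=-K_X$, and $H^3=14$. So $X$ contains no plane. It is classical that $X$ is covered
by conics (see \cite[Section 2.3]{KPS}). A line in $X$ has degree one, so it is not
free. Hence a conic through a very general point is smooth and free, and $d(X)=2$.

Let $C\subset X$ be any smooth conic. Then $U|_C$ is either $\cO(-1)^{\oplus 2}$ or
$\cO\oplus\cO(-2)$. In the second case, all the subspaces parametrized by $C$ contain a
fixed line $\ell\subset\CC^6$, so $C$ lies in the linear space
$\PP(\CC^6/\ell)\subset\Gr(2,6)$. The plane spanned by $C$ then lies both in
$\Gr(2,6)$ and in $\PP^9$, which is impossible. Therefore $\End_0(U)|_C$ is trivial.

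Finally, the second Chern class of the tautological subbundle on $\Gr(2,6)$ is the class
of $\Gr(2,5)$, which has degree five. Thus
$$
c_2(\End_0(U))\cdot H\,=\,(4c_2(U)-c_1(U)^2)\cdot H\,=\,20-14\,\neq\,0\, .\qedhere
$$
\end{proof}

\section{Smoothing of combs}

In this section $X$ is a smooth projective rationally connected variety, and
$Y=X\times\PP^3$. Fix a linear embedding $\iota:\PP^1\too\PP^3$. For a rational curve
$f$ on $X$, let
$$
C_f\,\subset\, Y
$$
be the image of the embedding $(f,\iota)$. A \emph{comb} with handle $C_f$ is a nodal
curve
$$
C\,=\,C_f\cup T_1\cup\cdots\cup T_k\,\subset\, Y\, ,
$$
where the teeth $T_i$ are disjoint smooth rational curves, and $T_i$ meets $C_f$ in a
single point $p_i$. Let $C^{(i)}$ be the comb obtained by omitting $T_i$. The normal
bundle in $Y$ of a nodal curve $C$ is denoted by $N_C$.

\begin{definition}
The comb $C$ is \emph{good} if $N_C$, and $N_{T_i}$ and $N_{C^{(i)}}$ for all $i$, are
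ample. Its degree is $-K_Y\cdot C$.
\end{definition}

\begin{lemma}\label{lem:comb}
For every rational curve $f$ on $X$ there is a good comb with handle $C_f$.
\end{lemma}

\begin{proof}
For every $y\in Y$ there is a morphism $g:\PP^1\too Y$ such that $g(0)=y$ and $g^*T_Y$
is ample \cite[IV.3.9]{Ko}. After composing with a covering of $\PP^1$, all summands of
$g^*T_Y$ have degree at least three. A general deformation of $g$ keeping $g(0)=y$ is
then an embedding, has a general tangent direction at $y$, and meets any given curve in
at most the point $y$ \cite[II.3.7 and II.3.14]{Ko}. So we can successively attach to
$C_f$ teeth with ample normal bundles and general tangent directions.

For a comb $C$ obtained in this way, $N_C|_{C_f}$ is the sheaf of sections of $N_{C_f}$
having at each $p_i$ at most a simple pole in the direction of $T_i$. Similarly,
$N_C|_{T_i}$ contains $N_{T_i}$ as a subsheaf of the same rank \cite[Lemma 2.6]{GHS}. A
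vector bundle on $\PP^1$ containing an ample subsheaf of the same rank is ample. So
$N_C$ is ample on the teeth, and once it is ample on the handle it remains so when more
teeth are attached.

Allowing a simple pole in a general direction raises by one the degree of one of the
summands of least degree of a bundle on $\PP^1$. Hence there is a finite collection of
teeth for which the normal bundle is ample. Choose two such collections, disjoint from
each other, and attach both. After any one tooth is omitted, one of the two
collections is still present. So the comb is good.
\end{proof}

\begin{proposition}\label{prop:comb}
Suppose that $C_f$ is the handle of a good comb of degree at most $D$. If a vector
bundle $E$ on $X$ is trivial on all free rational curves of degree at most $D$, then
$E$ is trivial on $f$.
\end{proposition}

\begin{proof}
Denote the pullback of $E$ to $Y$ also by $E$. If $T\subset Y$ is a smooth rational curve
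with ample normal bundle, then $T_Y|_T$ is ample. So the projection of $T$ to $X$ is a free
rational curve, of degree at most $-K_Y\cdot T$. Thus $E|_T$ is trivial whenever
$-K_Y\cdot T\leq D$.

Let $C$ be the given comb. From the exact sequence
$$
0\,\too\,\bigoplus_i N_C|_{T_i}(-p_i)\,\too\,N_C\,\too\,N_C|_{C_f}\,\too\,0
$$
we see that $H^1(C,N_C)=0$, and that every section of $N_C|_{C_f}$ extends to $C$. In
particular, the Hilbert scheme of $Y$ is smooth at $[C]$. Let $B$ be a small ball around
this point, and let $\pi:\cC\too B$ be the universal curve. Near the node $p_i$ it has
an equation $uv=t_i$, where $t_i$ is a holomorphic function on $B$. The differential of
$t_i$ at $[C]$ is the composition of the evaluation map $H^0(C,N_C)\too N_C|_{p_i}$ with
the natural surjection of $N_C|_{p_i}$ onto the one-dimensional space of first order
deformations of the node.

An ample bundle on $\PP^1$ has sections with prescribed values at any two points. It
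follows that the differentials $dt_i$ are nonzero and pairwise linearly independent.
After shrinking $B$, the divisors $B_i=\{t_i=0\}$ are smooth, and
$$
B'\,=\,\bigcup_{i\neq j}B_i\cap B_j
$$
has codimension at least two.

We claim that $E$ is trivial on every fiber of $\pi$ over $B\setminus B'$, if $B$ is small
enough. A fiber outside all the $B_i$ is a smooth rational curve of degree at most $D$,
and its normal bundle is ample because ampleness is an open condition. Over $B_i$ the
node $p_i$ persists, and it divides the family into a deformation of $T_i$ and a
deformation of $C^{(i)}$. Over $B_i\setminus B'$ both of these are smooth rational curves.
Their normal bundles are ample, since $C$ is good. Their degrees are therefore positive,
with sum at most $D$. So $E$ is trivial on both, and the claim follows from Lemma
\ref{lem:descent}.

Choose a point $p\in C_f$ which is not a node of $C$. Shrinking $B$ again, choose a section
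$\sigma$ of $\pi$ through $p$ which avoids the nodes, and let $F=E(-\sigma)$ on $\cC$. By
the claim, $F$ has no cohomology on the fibers over $B\setminus B'$. Near $[C]$, the
complex $R\pi_*F$ is therefore represented by a square matrix of holomorphic functions,
whose determinant vanishes exactly at the points where $F$ has a nonzero section on the
fiber. The zero locus of this determinant is contained in $B'$. As $B'$ has codimension at
least two, the zero locus is empty. Hence
$$
H^0(C,\,E(-p))\,=\,0\, .
$$

The bundle $E$ is trivial on the teeth, so every section of $E(-p)$ on $C_f$ extends to $C$.
Thus $H^0(C_f,E(-p))=0$, which means that $f^*E$ has no summand of positive degree. Also,
$\deg f^*E=\deg E|_C=0$, because the degree of $E$ is the same on all fibers of $\pi$.
Therefore $f^*E$ is trivial.
\end{proof}

\section{Vanishing of Chern classes}

By a theorem of Simpson, a vector bundle on a smooth complex projective variety has a flat
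holomorphic connection if it is slope semistable for some polarization and its rational Chern
classes $c_1$ and $c_2$ vanish \cite[Theorem 2 and Corollary 3.10]{Si}. On a Fano manifold,
which is simply connected, such a bundle is trivial.

We first reduce to a bounded family of curves. The method of transporting a fiber along
chains of curves is the usual one (see \cite{AW}, \cite{BS}).

\begin{proposition}\label{prop:bounded}
Let $X$ be a Fano manifold of dimension $n$. A vector bundle $E$ on $X$ which is trivial on
all rational curves of degree at most $n+1$ is trivial.
\end{proposition}

\begin{proof}
Any two points of $X$ lie on a rational curve. By bend and break, a rational curve of degree
at least $n+2$ through two given points can be replaced by a connected union of rational
curves of smaller degrees through the same points \cite[Proposition 3.2]{De}. Hence any two
points are joined by a chain of rational curves of degree at most $n+1$.

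Stable maps to $X$ of genus zero and degree at most $n+1$, with two marked points, form a
proper Deligne--Mumford stack. Choose a reduced projective scheme $B$ mapping onto it, and let
$e_0,e_1:B\too X$ be the evaluation maps. The pullback of $E$ is trivial on every component of
each of these stable maps. By Lemma \ref{lem:descent},
\begin{equation}\label{eq:transport}
e_0^*E\,\cong\,e_1^*E\, .
\end{equation}
Fix $x\in X$. For $k\geq 1$, let $P_k\subset B^k$ be the closed subset defined by
$$
e_0(\beta_1)\,=\,x\, ,\qquad e_1(\beta_i)\,=\,e_0(\beta_{i+1})\quad (1\leq i<k)\, ,
$$
and let $g_k:P_k\too X$ send $(\beta_1,\dots,\beta_k)$ to $e_1(\beta_k)$. By
\eqref{eq:transport}, the bundle $g_k^*E$ is trivial. The countably many closed subsets
$g_k(P_k)$ cover $X$, so some irreducible component of some $P_k$ maps onto $X$. Resolving its
singularities, we get a smooth projective variety $P$ and a surjective morphism $g:P\too X$
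such that $g^*E$ is trivial.

Since $g^*$ is injective on rational cohomology, $c_1(E)=0$ and $c_2(E)=0$. Every smooth curve
in $X$ is dominated by a curve in $P$. So the restriction of $E$ to it becomes trivial on a finite
covering, and has no subsheaf of positive degree. Applying this to general complete intersection
curves, we find that $E$ is semistable. Now $E$ is trivial by Simpson's theorem.
\end{proof}

\begin{theorem}\label{thm2}\mbox{}
\begin{enumerate}
\item A vector bundle on a smooth projective rationally connected variety is trivial if it is
trivial on every free rational curve.
\item For each $n$ there is an integer $D(n)$ such that a vector bundle on a Fano manifold of
dimension $n$ is trivial if it is trivial on every free rational curve of degree at most $D(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case the bundle is trivial on every rational curve, by Lemma \ref{lem:comb} and
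Proposition \ref{prop:comb}. On a smooth projective rationally connected variety, a bundle with
this property is trivial \cite{BS}.

For the second statement, the Fano manifolds $X$ of dimension $n$ occur among the fibers of a smooth
projective family of Fano manifolds over a base of finite type. So the pairs $(X,f)$, where $f$ is a
rational curve on $X$ of degree at most $n+1$, are parametrized by a scheme $\mathcal H$ of finite
type. Let $\mathcal H_D\subset\mathcal H$ be the set of pairs such that $C_f$ is the handle of a good
comb of degree at most $D$. The variety $X\times\PP^3$ is Fano, so the combs of degree at most $D$,
together with $(X,f)$, are also parametrized by a scheme of finite type. Being good is an open
condition on it. By Chevalley's theorem, $\mathcal H_D$ is constructible.

The sets $\mathcal H_D$ increase with $D$, and they cover $\mathcal H$ by Lemma \ref{lem:comb}. A complex
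variety is not a countable union of proper closed subsets. Hence every irreducible closed subset of
$\mathcal H$ has a dense open subset contained in some $\mathcal H_D$. By Noetherian induction,
$\mathcal H_D=\mathcal H$ for some $D=D(n)$. The statement now follows from Propositions
\ref{prop:comb} and \ref{prop:bounded}.
\end{proof}

We end with a case in which the minimal rational curves are enough. The proof uses the
technique of Biswas and G\'omez \cite{BG}, who obtain the vanishing of $c_2$ by restricting the
bundle to varieties fibered in Hecke curves.

\begin{proposition}\label{prop:b4}
Let $X$ be a Fano manifold with $b_2(X)=b_4(X)=1$ and $d(X)\geq 3$. A vector bundle $E$ on $X$ which
is trivial on all minimal rational curves is trivial.
\end{proposition}

\begin{proof}
As $b_2(X)=1$, we have $c_1(E)=0$. Let $F\subset E$ be a saturated subsheaf. A general minimal
rational curve $f$ avoids the locus where $E/F$ is not locally free. Then $f^*F$ is a subbundle of
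a trivial bundle, so $\deg f^*F\leq 0$. Using $b_2(X)=1$ again, we conclude that $E$ is semistable.

Let $x\in X$ be a very general point. Consider the stable maps of genus zero and degree $d(X)$ with
one marked point, which is mapped to $x$. Such a map has a nonconstant component through $x$. This
component is free, so it accounts for the whole degree, and it is birational onto its image.
Stability then excludes contracted components. Thus all these maps are minimal rational curves. They
form a nonempty proper family of dimension $d(X)-2\geq 1$.

Consequently, there are a smooth projective curve $T$, a $\PP^1$--bundle $\Sigma\too T$, and a
generically finite morphism $g:\Sigma\too X$ whose restriction to each fiber is a minimal rational
curve. By Lemma \ref{lem:descent}, the bundle $g^*E$ is pulled back from $T$, so $g^*c_2(E)=0$. Since
$b_4(X)=1$, we have $c_2(E)=\lambda K_X^2$ in $H^4(X,\QQ)$ for some $\lambda\in\QQ$. But
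$(g^*K_X)^2>0$, so $\lambda=0$. Simpson's theorem completes the proof.
\end{proof}

The threefold in Proposition \ref{prop:conics} has $b_2=b_4=1$ and $d(X)=2$. The manifolds in
Theorem \ref{thm1} have $b_2=1$ and $d(X)\geq 8$. So neither the condition on $d(X)$ nor the condition
on $b_4(X)$ can be removed from Proposition \ref{prop:b4}. For the bundle in Theorem \ref{thm1}, the
class $c_2(E)$ is nonzero by Simpson's theorem, but it vanishes on every surface swept out by a complete
family of minimal rational curves. This is the difference with the moduli spaces of bundles on a curve,
where the computations of \cite{BG} leave no such possibility for $c_2$.

Two points remain open. We do not know whether $D(n)$ can be taken to be linear in $n$, as the
comparison of Theorem \ref{thm1} with Proposition \ref{prop:bounded} might suggest. We also do not know
an example with $d(X)\geq 3$ in which, as in Proposition \ref{prop:conics}, the bundle is trivial on the
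irreducible limits of minimal rational curves that are not free.

\end{document}
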